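\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{ansatz}{Ansatz}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of diffusion along mean motion resonances\\
in the restricted planar three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\'ejoz, Gu\`ardia, Kaloshin and Rold\'an proved, under three numerically
supported Ans\"atze, that an arbitrarily small eccentricity $e_0>0$ of Jupiter
can change the eccentricity of a resonant asteroid by a fixed amount. We give a
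short proof, whose only tools are the stable manifold theorem for a saddle in
the plane and the smooth dependence of solutions on parameters. We follow one
short curve of initial conditions, and all the geometry takes place in the
circular problem. No perturbed invariant manifold, scattering map, KAM theorem
or shadowing lemma is needed. The twist condition can be dropped, and the drift
takes a time $\OO(1/e_0)$. Two numerical constants of the original statement
are read off from orbits of the circular problem, and we make this dependence
explicit.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The problem of instability in the asteroid belt}

Few asteroids have periods in a simple ratio, such as $3:1$, with the period of
Jupiter. The usual explanation of these \emph{Kirkwood gaps} is that the
resonance raises the eccentricity of an asteroid until it meets a planet
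\cite{W82}. F\'ejoz, Gu\`ardia, Kaloshin and Rold\'an \cite{FGKR} obtained such
a growth as an instance of Arnol'd diffusion \cite{A64}.

The model is the restricted planar three-body problem. The Sun and Jupiter have
masses $1-\mu$ and $\mu=10^{-3}$, and move on ellipses of eccentricity $e_0$
with period $2\pi$. In a frame rotating at unit speed, the state
$z=(q,p)\in\RR^4$ of the asteroid is governed by
\begin{equation}\label{eq:H}
H(z,t)=\frac{|p|^2}{2}-G-\frac{1-\mu}{|q+\mu\zeta(t)|}
-\frac{\mu}{|q-(1-\mu)\zeta(t)|},\qquad G=q_1p_2-q_2p_1 .
\end{equation}
Here $t\in\TT=\RR/2\pi\ZZ$, and $\zeta$ is the vector from the Sun to Jupiter.
Collisions are excluded from the phase space. The osculating ellipse has semi
major axis $L^2$ and eccentricity $\sqrt{1-G^2/L^2}$, where
$-1/(2L^2)=|p|^2/2-1/|q|$.

We speak of the \emph{elliptic problem} if $e_0>0$ and of the \emph{circular
problem} if $e_0=0$. In the latter case $H$ is the Jacobi integral $J(z)$.
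Kepler's equation gives $\zeta(t)=(1,0)+e_0(-\cos t,2\sin t)+\OO(e_0^2)$. Hence
there is a smooth complex function $h$ such that, uniformly on compact sets,
\begin{equation}\label{eq:h}
H=J+\OO(e_0),\qquad
\partial_tH=2e_0\Re\bigl(h(z)e^{it}\bigr)+\OO(e_0^2).
\end{equation}

\subsection{Main theorem for the $1:7$ resonance}

We recall the hypotheses of \cite{FGKR}. Let $[J_-,J_+]=[-1.81,-1.56]$.

\begin{ansatz}\label{an:1}
Each level $J\in[J_-,J_+]$ of the circular problem contains a hyperbolic $1:7$
resonant periodic orbit $\lambda_J$, smooth in $J$. Its period satisfies
$|T_J-14\pi|<60\mu$, and $|L-7^{1/3}|<0.007$ along it. At least one of the two
pairs of branches of its stable and unstable manifolds meets transversally
within the level, along a homoclinic orbit $\gamma_J$.
\end{ansatz}

\begin{ansatz}\label{an:2}
On $[J_-,J_+]$ one has $\partial_JT_J\neq0$ and $0<T_J-14\pi<\pi$.
\end{ansatz}

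Choose the points $\lambda_J(0)$ smoothly in $J$. Parameterize $\gamma_J$, and
choose $\omega$, so that $\gamma_J(t)-\lambda_J(t)\to0$ as $t\to-\infty$ and
$\gamma_J(t)-\lambda_J(t-\omega)\to0$ as $t\to+\infty$. Both convergences are
exponential. Dropping the index $J$ from the orbits, put
\begin{align}
A={}&\int_0^{T_J}h(\lambda(t))e^{it}dt,\notag\\
B={}&\int_{-\infty}^0\bigl[h(\gamma(t))-h(\lambda(t))\bigr]e^{it}dt
+\int_0^\omega h(\gamma(t))e^{it}dt\label{eq:B}\\
&+\int_\omega^{\infty}\bigl[h(\gamma(t))-h(\lambda(t-\omega))\bigr]e^{it}dt.
\notag
\end{align}
These are the first order coefficients of the inner and outer maps of
\cite{FGKR}.\footnote{There the action is $I=-H$ and $\lambda_J(0)$ lies on the
component $\wt\Lambda_0^3$. Thus $A=-A_1^+$, $B=-B^{*,+}$, and
$T_J\equiv\mu\mathcal T_0$, $\omega\equiv\mu\omega^*$ modulo $2\pi$. The
integrals displayed in \cite{FGKR} use a reversed time and start at the
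symmetric homoclinic point. We fix the sign of $\omega^*$ and the origin of
the phase of $B^{*,+}$ by their role as coefficients of the outer map, which is
how they are introduced and used there.} For us they are only integrals along
orbits of the circular problem.

\begin{ansatz}\label{an:3}
For each $J\in[J_-,J_+]$, the transverse homoclinic orbit $\gamma_J$ satisfies
\[
\wt B:=B-\frac{e^{i\omega}-1}{e^{iT_J}-1}\,A\neq0 .
\]
\end{ansatz}

Two numbers in the conclusion are read off from these orbits. Let $G_*$ and
$L_*\ge0.007$ be such that
\begin{equation}\label{eq:const}
G<G_*\ \text{ somewhere on }\lambda_{J_+},\qquad
|L-7^{1/3}|<L_*\ \text{ on every }\gamma_J .
\end{equation}

\begin{theorem}\label{th:main}
Suppose that Ans\"atze \ref{an:1}, \ref{an:2} and \ref{an:3} hold, and let
$\delta>0$. There are $e_0^*,C_0>0$ such that, whenever $0<e_0<e_0^*$, the
elliptic problem has an orbit segment of duration $T\le C_0/e_0$ on which,
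counting time from its start,
\[
G(0)>1.67,\qquad G(T)<G_*,\qquad
|L(t)-7^{1/3}|<L_*\quad\text{for all }t\in[0,T].
\]
Moreover, $|L(t)-7^{1/3}|<0.007$ for $t=0$, for $t=T$, and for all $t\in[0,T]$
outside a set of measure at most $\delta T$. The value $G_*=1.425$ always
satisfies \eqref{eq:const}.
\end{theorem}

For $G_*=1.42$ and $L_*=0.007$ this gives \cite[Theorem~1]{FGKR}; see
Section~\ref{sec:comments} about these two values. We deduce
Theorem~\ref{th:main} from a statement that holds on any interval of energies.

\begin{theorem}\label{th:general}
Let $J_-<J_+$, and let $\lambda_J$, $J\in[J_-,J_+]$, be a smooth family of
hyperbolic periodic orbits of the circular problem, of energy $J$ and period
$T_J\in(0,\pi)+2\pi\ZZ$. Suppose that each has a transverse homoclinic orbit
$\gamma_J$ with $\wt B\ne0$. Let $V\subset U$ be open sets such that $V$
contains every $\lambda_J$ and $U$ every $\gamma_J$. Let
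$z_\pm\in\lambda_{J_\pm}$ and $\delta>0$.

Then, for all small $e_0>0$, the elliptic problem has an orbit segment of
duration $T=\OO(1/e_0)$ that starts $\delta$-close to $z_-$, ends
$\delta$-close to $z_+$, stays in $U$, and spends a time at most $\delta T$
outside $V$.
\end{theorem}

\subsection{Refinements and comments}\label{sec:comments}

\subsubsection{The two numerical constants}

The conditions \eqref{eq:const} are not listed in \cite{FGKR}, where the values
$1.42$ and $0.007$ appear directly in the theorem. They are nevertheless needed
by the proof given there, since its orbit, like ours, runs along the homoclinic
orbits and stops next to $\lambda_{J_+}$. Ansatz~\ref{an:1} bounds $L$ only on
the periodic orbits, and $1.42$ is the rounding of the Keplerian value
$-J_+-7^{-2/3}/2=1.423\ldots$

We do not verify \eqref{eq:const} for these two values, and we do not claim
that it follows from the Ans\"atze. What the Ans\"atze give by themselves is
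stated in the last two sentences of Theorem~\ref{th:main}. In the later work
\cite{GKMRa} on the $3:1$ resonance, a bound for $L$ on the homoclinic orbits
is an explicit hypothesis, and it is wider than the bound on the periodic
orbits.

\subsubsection{Twist, speed and the $3:1$ resonance}

The twist condition $\partial_JT_J\ne0$ is never used. By \eqref{eq:h}, the
order $1/e_0$ of the time is optimal for orbits in a fixed compact set. The
Ans\"atze of \cite[Appendix~C]{FGKR} contain the hypotheses of
Theorem~\ref{th:general} on $[-1.6,-1.3594]$, so the drift along the $3:1$
resonance needs no separate proof. Its constants are read off as in
\eqref{eq:const}.

\subsection{Mechanisms of instability}

The proof in \cite{FGKR} continues the cylinder formed by the $\lambda_J$ to
$e_0>0$ and expands its inner map, outer maps and symplectic form. It then
straightens the form, averages twice, finds KAM tori, links them into a chain,
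and applies a lambda lemma for tori.

The shortest alternative that we know of is the method of Gidea, de la Llave
and Seara \cite{GLS}, applied to other orbits and models in \cite{CGL,CGMM,CW}.
It needs no chain of tori. It still rests on three substantial results: the
persistence of a normally hyperbolic manifold with its foliations, the
perturbation theory of the scattering map \cite{DLS}, and a shadowing theorem
that uses Poincar\'e recurrence. Guardia, Kaloshin, Mart\'in and Rold\'an
\cite{GKMRa,GKMRb} obtain much more at the $3:1$ resonance, including
stochastic behavior and fast drift, through separatrix maps and an invariant
lamination.

Closest to our argument is the work of Capi\'nski and Gidea \cite{CG}. They
dispense with the perturbed cylinder and get drift in time $\OO(1/e_0)$, by
carrying thin discs through finitely many windows with cone conditions. In
their application the windows, the cones and the gain of energy are validated
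by computer. Our arcs are a simple case of their discs. What we add is a short
derivation by hand, from the Ans\"atze and within the circular problem, of
everything such an argument needs.

The other ingredients also have a history. Lemma~\ref{lem:cone} is a form of
the inclination estimates of Palis and Moser \cite{P69,M73}. Timing the
excursions so as to gain energy is familiar from Mather's acceleration problem,
where linear speed is known \cite{Pi06,GT08,GL17}. The correction $w$ below is
the first averaging step of \cite{FGKR}. Bounding the tails of a Melnikov sum
by a geometric series is as in \cite{CGMM}.

\subsection{Sketch of the proof}

Take a short arc near a periodic orbit, pointing in the unstable direction. We
move it by the circular flow in three steps (Section~\ref{sec:circ}).
\begin{enumerate}
\item \emph{Wait} near the periodic orbit until the phase $t$ is favorable.
\item \emph{Travel} with a piece of the arc along the homoclinic orbit.
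\item \emph{Flatten} this piece near the periodic orbit, until it is longer and
flatter than the original arc.
\end{enumerate}
This takes a bounded time. So the elliptic flow does the same up to an error
$\OO(e_0)$, which the third step has left room for, and a corrected energy
grows by at least $ce_0$ (Section~\ref{sec:ell}). It remains to repeat
(Section~\ref{sec:diff}).

\section{The circular problem}\label{sec:circ}

We assume the hypotheses of Theorem~\ref{th:general}. Nothing in this section
depends on $e_0$.

\subsection{Arcs near the periodic orbits}

By the implicit function theorem, the family $\lambda_J$ extends slightly
beyond $[J_-,J_+]$. Let $\Sigma$ be a small hypersurface through the curve
$J\mapsto\lambda_J(0)$, transverse to the circular flow $\phi^t$. If an orbit
segment goes from $\Sigma$ to $\Sigma$, so do the nearby ones, in a time
$\tau(x)$ that is smooth in the initial point $x$. We call the local
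diffeomorphism $(x,t)\mapsto(\phi^{\tau(x)}x,\,t+\tau(x))$ of $\Sigma\times\TT$
a \emph{transition map}. From now on $\tau$ denotes the return time close to
$T_J$, and $F$ the corresponding transition map. Its orbit segments are called
\emph{turns}.

The stable manifold theorem says that the local stable and unstable curves of a
saddle, in a smooth family of surface diffeomorphisms, are smooth jointly with
the parameter; see \cite[Appendix~1]{PT}. Taking them as axes, we get
coordinates $x=(u,s,J)$ on $\Sigma$ in which $\lambda_J(0)=(0,0,J)$ and
\[
F(u,s,J,t)=\bigl(\alpha_u(x)\,u,\ \alpha_s(x)\,s,\ J,\ t+\tau(x)\bigr),
\]
with smooth functions satisfying $|\alpha_s|<1<|\alpha_u|$ at $u=s=0$. For
$0<\rho\le\rho_0$ let
\[
Q_\rho=\bigl\{|u|\le\rho,\ |s|\le\rho,\ \dist(J,[J_-,J_+])\le\rho_0,\
t\in\TT\bigr\}.
\]
There are $\theta\in(0,1)$ and $\beta,C>0$ such that, for every small enough
$\rho_0\le1/2$,
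\begin{equation}\label{eq:box}
|\alpha_u|\ge\theta^{-2},\qquad|\alpha_s|\le\theta^2,\qquad
\tau\in[\beta,\pi-4\beta]+2\pi\ZZ\qquad\text{on }Q_{\rho_0},
\end{equation}
and $|d\alpha_u|,|d\alpha_s|,|d\tau|\le C\max(|du|,|ds|,|dJ|)$ there. We take
$\rho_0$ so small that
\[
\theta^{-2}-C\rho_0\ge\theta^{-1},\qquad\theta^2+C\sqrt{\rho_0}\le1,
\]
and that all turns starting in $Q_{\rho_0}$ stay in $V$.

For a tangent vector with $du\ne0$ at the point $(u,s,J,t)$, put
\[
k=\max\left(\Bigl|\frac{ds}{du}\Bigr|,\ \Bigl|\frac{dJ}{du}\Bigr|,\
\sqrt{|s|}\right),\qquad\sigma=\Bigl|\frac{dt}{du}\Bigr| .
\]
A bound on $k$ always includes the assertion that $du\ne0$. Bars denote images.

\begin{lemma}\label{lem:cone}
Apply $F$ to a vector with $du\neq0$ at a point of $Q_{\rho_0}$. If $k\le1$ or
$u=0$, then $|d\bar u|\ge\theta^{-1}|du|$ and $\bar k\le\theta k$. If $k\le1$,
then also $\bar\sigma\le\theta(\sigma+C)$.
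\end{lemma}

\begin{proof}
Let $du=1$ and $k_1=\max(1,k)$. In both cases $|u|k_1\le\rho_0$. Since
$\sqrt{|s|}\le k$, we also have $|s|k_1\le\sqrt{\rho_0}\,k$. Therefore
\begin{align*}
|d\bar u|&\ge\theta^{-2}-C|u|k_1\ge\theta^{-1},&
|d\bar s|&\le\theta^2k+C|s|k_1\le k,\\
|d\bar J|&\le k,&|d\bar t|&\le\sigma+Ck_1 .
\end{align*}
Finally, $\sqrt{|\bar s|}\le\theta\sqrt{|s|}$.
\end{proof}

An \emph{arc of size $r$} is the graph of a $C^1$ function $u\mapsto(s,J,t)$ on
$[-r,r]$. Its \emph{center} is its point with $u=0$. Put
$\kappa=3C/(1-\theta)$.

\begin{corollary}\label{cor:arcs}
Let $\Gamma\subset Q_\rho$ be an arc of size $r$ with $k\le k_0\le1$ and
$\sigma\le\sigma_0$. For each $n\ge0$ it has a subarc whose first $n$ images
under $F$ lie in $Q_\rho$, and whose $n$-th image is an arc of size
$\min(\rho,\theta^{-n}r)$ with
\[
k\le\theta^nk_0,\qquad\sigma\le\theta^n\sigma_0+\kappa/3 .
\]
The center of this arc is the $n$-th image of the center of $\Gamma$.
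\end{corollary}

\begin{proof}
Along $\Gamma$, the function $\bar u$ vanishes at the center and
$|d\bar u/du|\ge\theta^{-1}$. So $F(\Gamma)$ is a graph over an interval
containing $[-r/\theta,r/\theta]$. Cut it down to size $\min(\rho,r/\theta)$
and repeat. The bounds follow from Lemma~\ref{lem:cone}.
\end{proof}

\subsection{The gain of an orbit segment}

Put $w(J)=A/(e^{iT_J}-1)$. Let $z:[t_1,t_2]\to\RR^4$ be a solution of the
circular problem, of energy $J$, with both ends in $\Sigma$. Its \emph{gain} is
the complex number
\begin{equation}\label{eq:gain}
\MM=\int_{t_1}^{t_2}h(z(t))e^{it}dt-w(J)\bigl(e^{it_2}-e^{it_1}\bigr).
\end{equation}
Gains add when segments are joined. Delaying a segment by a time $t$ multiplies
its gain by $e^{it}$.

\begin{lemma}\label{lem:gain}
There is $C_1>0$ such that the following holds for all $\rho\le\rho_0$.
\begin{enumerate}
\item[(i)] Any number of consecutive turns, each starting in $Q_\rho$, have a
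total gain of modulus at most $C_1\rho$.
\item[(ii)] Let $t_-<t_+$, $\gamma_J(t_-)=(u_*,0,J)$ and
$\gamma_J(t_+)=(0,s_*,J)$, with $|u_*|,|s_*|\le\rho$. Then the gain of
$\gamma_J|_{[t_-,t_+]}$ differs from $\wt B$ by at most $2C_1\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The gain of one turn is a smooth function of its initial point, and it
vanishes at $u=s=0$ by the choice of $w$. So it is $\OO(|u|+|s|)$. By
\eqref{eq:box}, the initial points of turns number $0,\dots,n$ satisfy
$|s_j|\le\theta^{2j}\rho$ and $|u_j|\le\theta^{2(n-j)}\rho$. Now sum over $j$.

(ii) Prolong the segment by $n$ turns at each end, and let $[a_n,b_n]$ be its
new time interval and $\MM_n$ its gain. By (i), $|\MM_n-\MM_0|\le2C_1\rho$.
Both ends tend to $\lambda_J(0)$, so the distances of $a_n$ and of $b_n-\omega$
to $T_J\ZZ$ tend to zero. Summing a geometric progression gives
\[
\int_0^{t'}h(\lambda_J(t))e^{it}dt=w\,(e^{it'}-1)\qquad
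\text{for }t'\in T_J\ZZ .
\]
Hence \eqref{eq:B} becomes
\begin{align*}
B&=\lim_{n\to\infty}\Bigl[\int_{a_n}^{b_n}h(\gamma_J(t))e^{it}dt
-w(1-e^{ia_n})-w(e^{ib_n}-e^{i\omega})\Bigr]\\
&=\lim_{n\to\infty}\MM_n+w(e^{i\omega}-1).
\end{align*}
That is, $\MM_n\to\wt B$.
\end{proof}

\subsection{The homoclinic excursion}

Given $\eta>0$, call an arc \emph{admissible} if it has size $\eta$ and
satisfies $k\le\eta$ and $\sigma\le\kappa$.

\begin{proposition}\label{prop:circ}
There are $\eta\in(0,\rho_0/3]$, $c>0$ and finitely many transition maps, with
compact domains, that have the following property. Let $\Gamma$ be an
admissible arc such that
\begin{equation}\label{eq:range}
\dist(J,[J_-,J_+])\le\eta\quad\text{at some point of }\Gamma .
\end{equation}
Then the domain of one of these maps, $R$, contains a subarc
$\Gamma'\subset\Gamma$ such that:
\begin{enumerate}
\item[(a)] $R$ maps $\Gamma'$ diffeomorphically onto an arc of size $2\eta$
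with $k\le\eta/2$ and $\sigma\le\kappa/2$;
\item[(b)] each orbit segment from $\Gamma'$ to $R(\Gamma')$ has $\Re\MM\ge c$;
\item[(c)] each such segment lies in a fixed compact subset of $U$, and in a
fixed compact subset of $V$ except for at most a fraction $\delta/2$ of its
duration.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choice of the constants.} Fix a level $J_0\in[J_-,J_+]$, with its
homoclinic orbit $\gamma$ and its number $\wt B\ne0$. Choose $\rho\le\rho_0$
with
\begin{equation}\label{eq:rho}
2\kappa\rho\le\beta,\qquad c_0:=|\wt B|\sin\beta-5C_1\rho>0 .
\end{equation}
Choose $t_\pm$ as in Lemma~\ref{lem:gain}(ii), with $|u_*|,|s_*|<\rho$, and let
$E$ be the transition map along $\gamma|_{[t_-,t_+]}$. Transversality means
that $E$ sends the vector $\partial_u$ at $(u_*,0,J_0)$ to a vector with
$du\ne0$. Adding a turn at the end of the segment multiplies the value of $k$
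for this vector by at most $\theta$, by the case $u=0$ of
Lemma~\ref{lem:cone}. So we may assume that this value is less than $1$.

By continuity there is $r>0$ such that, on the box
\[
D=\bigl\{|u-u_*|\le r,\ |s|\le r,\ |J-J_0|\le r,\ t\in\TT\bigr\}\subset Q_\rho,
\]
the map $E$ is defined, takes values in $Q_\rho$, and sends vectors with
$k\le r$ to vectors with $k\le1$. By Lemma~\ref{lem:gain}(ii) we may also
require that its orbit segments lie in $U$ and have gains
\begin{equation}\label{eq:gainE}
\bigl|\MM-e^{i(t-t_-)}\wt B\bigr|\le3C_1\rho,
\end{equation}
where $t$ is the initial time. By compactness, there is $\kappa'$ such that the
vectors on $D$ with $k\le r$ and $\sigma\le2\kappa$ have images with
$\sigma\le\kappa'$.

On the line $s=0$, $J=J_0$ in $D$, the $u$-component $\bar u$ of $E$ is
strictly monotone and vanishes at $u_*$. So there is $\eta_0\in(0,r/3]$ such
that $\bar u\ge\eta_0$ on one of the two sets
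\begin{equation}\label{eq:faces}
\bigl\{u=u_*\pm r,\ |s|\le\eta_0,\ |J-J_0|\le3\eta_0\bigr\}
\end{equation}
and $\bar u\le-\eta_0$ on the other.

Finitely many of the intervals $(J_0-\eta_0,J_0+\eta_0)$ cover $[J_-,J_+]$. We
keep only these levels $J_0$, and let $\eta$ and $c$ be the least of their
$\eta_0$ and $c_0$. Choose $N$ so large that, for each of them,
\[
\theta^N\le\eta/2,\qquad\theta^N\kappa'\le\kappa/6,
\]
and the segments of $E$ last at most $\delta/2$ times as long as any $N$ turns.
Note that $\theta^{-N}\eta\ge\rho\ge2\eta$. Our maps are
\[
R=F^N\circ E\circ F^n,\qquad N\le n\le N+2\pi/\beta .
\]
The domain of $R$ is the compact set of points for which each factor $F$ is
applied in $Q_\rho$ and the factor $E$ is applied in $D$. Property (c) holds by
construction.

Now let $\Gamma$ be given. Along it $J$ varies by at most $2\eta^2\le\eta$. So
$|J-J_0|\le3\eta_0$ on $\Gamma$ for one of the chosen levels, whose data we use
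from now on. This inequality is preserved by $F$ and $E$, and
$\Gamma\subset Q_\rho$.

\smallskip
\emph{Step 1: wait.} For each $n\ge N$, Corollary~\ref{cor:arcs} gives an arc
$\Gamma^n$ of size $\rho$ with $k\le\eta$ and $\sigma\le2\kappa$. Consider the
angle $\psi=t-t_-+\arg\wt B$ at its center. By \eqref{eq:box}, when $n$
increases by one, $\psi$ advances by at least $\beta$ and at most
$\pi-4\beta$. It cannot jump over the interval $|\psi|\le\pi/2-2\beta$, so it
lies in this interval for some $n\le N+2\pi/\beta$. For this $n$, since
$2\kappa\rho\le\beta$,
\begin{equation}\label{eq:phase}
\Re\bigl(e^{i(t-t_-)}\wt B\bigr)\ge|\wt B|\sin\beta\qquad
\text{on all of }\Gamma^n .
\end{equation}

\emph{Step 2: travel.} The part of $\Gamma^n$ over $|u-u_*|\le r$ lies in $D$,
has $k\le r$, and joins the two sets \eqref{eq:faces}. Hence its image under
$E$ contains an arc of size $\eta$ in $Q_\rho$, with $k\le1$ and
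$\sigma\le\kappa'$.

\smallskip
\emph{Step 3: flatten.} Apply Corollary~\ref{cor:arcs} to this arc, with $N$
iterates, and cut the result down to size $2\eta$. We get $k\le\eta/2$ and
$\sigma\le\kappa/6+\kappa/3=\kappa/2$. This is (a), where $\Gamma'$ is the part
of $\Gamma$ that survives the three steps.

By Lemma~\ref{lem:gain}(i), Steps 1 and 3 each contribute at most $C_1\rho$ in
modulus to the gain. With \eqref{eq:gainE}, \eqref{eq:phase} and \eqref{eq:rho}
this gives $\Re\MM\ge|\wt B|\sin\beta-5C_1\rho\ge c$, which is (b).
\end{proof}

\section{The elliptic problem}\label{sec:ell}

We keep the section $\Sigma\times\TT$, its coordinates, and all the constants
chosen so far. On the section, define the corrected energy
\[
K=H-2e_0\Re\bigl(w(J)e^{it}\bigr)=J+\OO(e_0).
\]

\begin{lemma}\label{lem:ell}
For all small $e_0>0$, every admissible arc $\Gamma$ satisfying
\eqref{eq:range} has a subarc that the elliptic flow carries onto an admissible
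arc. Along each of the orbit segments involved, $K$ increases by at least
$ce_0$ from one end to the other. These segments have duration $\OO(1)$, stay
in $U$, and spend at most a fraction $\delta$ of their duration outside $V$.
\end{lemma}

\begin{proof}
The maps $R$ of Proposition~\ref{prop:circ} are finite in number, have compact
domains, and arrive at $\Sigma$ transversally. By smooth dependence on
parameters and the implicit function theorem, the elliptic flow defines on the
same domains maps $R_{e_0}$ into $\Sigma\times\TT$, with
$\|R_{e_0}-R\|_{C^1}=\OO(e_0)$. Their orbit segments, and the durations of
these, are $\OO(e_0)$-close to the circular ones. With (c), this proves the
last assertion.

Take $R$ and $\Gamma'$ from the proposition, and parameterize $\Gamma'$ by the
coordinate $u\in[-2\eta,2\eta]$ of its image under $R$. The derivative of this
parameterization is bounded independently of $\Gamma$, by (a) and because
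$(DR)^{-1}$ is bounded. So $R_{e_0}(\Gamma')$ is $\OO(e_0)$-close to
$R(\Gamma')$ in $C^1$, uniformly in $\Gamma$. Each requirement of admissibility
holds in (a) with a factor $2$ to spare. Hence, for small $e_0$, the curve
$R_{e_0}(\Gamma')$ contains an admissible arc.

Along solutions, $dH/dt=\partial_tH$. Integrate \eqref{eq:h} along an elliptic
segment. In the terms that carry a factor $e_0$, replace this segment by the
circular one with the same initial point, at a cost $\OO(e_0^2)$. By
\eqref{eq:gain} and (b), for small $e_0$,
\[
K\circ R_{e_0}-K=2e_0\Re\MM+\OO(e_0^2)\ge ce_0\qquad\text{on }\Gamma'.\qedhere
\]
\end{proof}

\section{Existence of diffusing orbits}\label{sec:diff}

\subsection{Drift of the Jacobi integral}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Start with the admissible arc
\[
\Gamma_0=\{|u|\le\eta,\ s=0,\ J=J_-,\ t=0\}.
\]
Given $\Gamma_j$, let $m_j$ be the minimum of $K$ on it; thus
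$m_0=J_-+\OO(e_0)$. If $m_0\le m_j<J_+$, then \eqref{eq:range} holds at a point
where the minimum is attained. Lemma~\ref{lem:ell} then gives an admissible arc
$\Gamma_{j+1}$, all of whose points come from $\Gamma_j$, with
\[
m_{j+1}\ge m_j+ce_0 .
\]
So there is a first $n$ with $m_n\ge J_+$, and $1\le n=\OO(1/e_0)$.

Follow any point of $\Gamma_n$ back to $\Gamma_0$. We obtain an orbit segment
of the elliptic problem, of duration $\OO(1/e_0)$. It stays in $U$ and spends
at most a fraction $\delta$ of its time outside $V$.

On $\Gamma_{n-1}$ we have $J\le J_++2\eta$, so on $\Gamma_n$ we have
$J_+-\OO(e_0)\le J\le J_++2\eta+\OO(e_0)$. Thus the coordinates $(u,s,J)$ of
the two ends are within $3\eta\le\rho_0$ of those of $\lambda_{J_-}(0)$ and
$\lambda_{J_+}(0)$. Suppose that $\rho_0$ was chosen small enough at the
outset. Then, for small $e_0$, we can prolong the segment inside $V$, by less
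than one period at each end, so that its ends are $\delta$-close to $z_-$ and
$z_+$.
\end{proof}

\subsection{Drift of the elliptical elements}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:H} and the triangle inequality, for $|q|>1$,
\[
\Bigl|G+J+\frac1{2L^2}\Bigr|\le\frac{2\mu}{|q|(|q|-1)} .
\]
On $\lambda_J$, Ansatz~\ref{an:1} gives $1.9059<L<1.92$, so
$0.1356<1/(2L^2)<0.1377$. In one period of this resonant orbit the mean anomaly
makes a full revolution. At aphelion $|q|\ge L^2>3.6$, so the right-hand side
is less than $0.0003$, and
\[
-J-0.138<G<-J-0.135 .
\]
Hence $G>1.67$ at some point $z_-$ of $\lambda_{J_-}$, and $G<1.425$ at some
point of $\lambda_{J_+}$.

Choose $z_+\in\lambda_{J_+}$ with $G(z_+)<G_*$, and let
\[
V=\{|L-7^{1/3}|<0.007\},\qquad U=\{|L-7^{1/3}|<L_*\}.
\]
The Ans\"atze and \eqref{eq:const} give the hypotheses of
Theorem~\ref{th:general}. Apply it, after decreasing $\delta$ so that the
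$\delta$-neighborhoods of $z_-$ and $z_+$ lie in $V\cap\{G>1.67\}$ and in
$V\cap\{G<G_*\}$ respectively.
\end{proof}

\begin{thebibliography}{GKMR26b}

\bibitem[Arn64]{A64} V.~I. Arnol'd, Instability of dynamical systems with
several degrees of freedom, \emph{Soviet Math. Dokl.} 5 (1964), 581--585.

\bibitem[CG23]{CG} M.~J. Capi\'nski and M.~Gidea, Arnold diffusion,
quantitative estimates, and stochastic behavior in the three-body problem,
\emph{Comm. Pure Appl. Math.} 76 (2023); arXiv:1812.03665.

\bibitem[CGL17]{CGL} M.~J. Capi\'nski, M.~Gidea and R.~de la Llave, Arnold
diffusion in the planar elliptic restricted three-body problem: mechanism and
numerical verification, \emph{Nonlinearity} 30 (2017); arXiv:1510.00591.

\bibitem[CGMM21]{CGMM} M.~J. Capi\'nski, J.~Gonzalez, J.-P. Marco and J.~D.
Mireles James, Computer assisted proof of drift orbits along normally
hyperbolic manifolds, arXiv:2102.06436.

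\bibitem[CW21]{CW} M.~J. Capi\'nski and N.~Wodka, Computer assisted proof of
drift orbits along normally hyperbolic manifolds II: application to the
restricted three body problem, arXiv:2105.07204.

\bibitem[DLS08]{DLS} A.~Delshams, R.~de la Llave and T.~M. Seara, Geometric
properties of the scattering map of a normally hyperbolic invariant manifold,
\emph{Adv. Math.} 217 (2008), 1096--1153.

\bibitem[FGKR16]{FGKR} J.~F\'ejoz, M.~Gu\`ardia, V.~Kaloshin and P.~Rold\'an,
Kirkwood gaps and diffusion along mean motion resonances in the restricted
planar three-body problem, \emph{J. Eur. Math. Soc.} 18 (2016), 2315--2403.
Statements are numbered as in arXiv:1109.2892.

\bibitem[GKMR26a]{GKMRa} M.~Guardia, V.~Kaloshin, P.~Mart\'in and P.~Rold\'an,
Computation of a separatrix map and a normally hyperbolic invariant lamination
for the RP3BP, arXiv:2603.19893.

\bibitem[GKMR26b]{GKMRb} M.~Guardia, V.~Kaloshin, P.~Mart\'in and P.~Rold\'an,
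Stochastic behavior along mean motion resonances in the restricted planar
3-body problem, arXiv:2603.19894.

\bibitem[GL17]{GL17} M.~Gidea and R.~de la Llave, Perturbations of geodesic
flows by recurrent dynamics, \emph{J. Eur. Math. Soc.} 19 (2017);
arXiv:1307.1617.

\bibitem[GLS20]{GLS} M.~Gidea, R.~de la Llave and T.~M. Seara, A general
mechanism of diffusion in Hamiltonian systems: qualitative results,
\emph{Comm. Pure Appl. Math.} 73 (2020), 150--209.

\bibitem[GT08]{GT08} V.~Gelfreich and D.~Turaev, Unbounded energy growth in
Hamiltonian systems with a slowly varying parameter, \emph{Comm. Math. Phys.}
283 (2008), 769--794.

\bibitem[Mos73]{M73} J.~Moser, \emph{Stable and Random Motions in Dynamical
Systems}, Princeton University Press, 1973.

\bibitem[Pal69]{P69} J.~Palis, On Morse--Smale dynamical systems,
\emph{Topology} 8 (1969), 385--404.

\bibitem[Pif06]{Pi06} G.~N. Piftankin, Diffusion speed in the Mather problem,
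\emph{Nonlinearity} 19 (2006), 2617--2644.

\bibitem[PT93]{PT} J.~Palis and F.~Takens, \emph{Hyperbolicity and Sensitive
Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge University Press, 1993.

\bibitem[Wis82]{W82} J.~Wisdom, The origin of the Kirkwood gaps: a mapping for
asteroidal motion near the 3/1 commensurability, \emph{Astron. J.} 87 (1982),
577--593.

\end{thebibliography}
\end{document}
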